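\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Simple}{\mathsf S}
\newcommand{\lT}{\ell_{\mathsf T}}
\newcommand{\leT}{\le_{\mathsf T}}
\newcommand{\Xc}{\mathring X}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\CFl}{CFl}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Clust}{Clust}
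\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\id}{id}

\title{The Coxeter flag variety via Bruhat paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron, Gagnon, Spink and Tewari proved that the Coxeter flag variety
$\CFl_c\subset G/B$ is cut out by the Pl\"ucker coordinates that are not indexed by
noncrossing partitions, and that it is paved by affine spaces whose weights come from
clusters. We give a short proof of both statements, for every $G$ and every $c$. For each
noncrossing partition we write down a translated Richardson variety that fills its cell,
and we verify this by counting the edges of one path in the Bruhat graph. The proof does
not use the cluster fan, shellability, or Catalan enumeration.
\end{abstract}

\maketitle
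\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a connected complex reductive group $G$, a maximal torus $T$, and opposite Borel
subgroups $B,B^-$ containing $T$. Let $W$ be the Weyl group and
$\Phi=\Phi^+\sqcup\Phi^-$ the root system. The Schubert cells and Richardson varieties
of $G/B$ are
\[
\Xc^y\coloneqq ByB/B
\qquad\text{and}\qquad
X_y^z\coloneqq\overline{B^-yB/B}\cap\overline{BzB/B}\quad\text{for }y\le_Bz,
\]
where $\le_B$ is the Bruhat order. Let $c$ be a product of all the simple reflections,
each taken once. Bergeron--Gagnon--Spink--Tewari \cite{BGST} attach to $c$ the
\emph{Coxeter flag variety}
\[
\CFl_c\coloneqq\bigcup_{w\le_Bwc}w^{-1}X_w^{wc}\subseteq G/B.
\]
Their main theorem \cite[Theorem 9.3]{BGST} describes it in terms of the noncrossing
partitions $\NC(W,c)\subseteq W$, and has two parts. The first concerns the extremal
Pl\"ucker coordinates $\Pl_y$. As in \cite{BGST}, all varieties are reduced.

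\begin{maintheorem}[Theorem~\ref{thm:main}]\label{thm:A}
The variety $\CFl_c$ equals
$\displaystyle\PV\coloneqq\bigcap_{y\in W\setminus\NC(W,c)}\{\Pl_y=0\}$.
\end{maintheorem}

For the second, define the \emph{noncrossing inversions} of $u\in\NC(W,c)$ by
\[
I(u)\coloneqq\{\beta\in\Phi^+\cap u\Phi^-\mid s_\beta u\in\NC(W,c)\},
\qquad\text{and put}\qquad
\Clust^+(u)\coloneqq-u^{-1}I(u).
\]
This is the set $\Clust^+(u)$ of \cite[\S3.5]{BGST}. By a theorem of
Biane--Josuat-Verg\`es \cite[\S8]{BJV19}, these sets are the positive parts of the
$c$-clusters. That theorem explains the notation, and we will not use it.

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{thm:B}
The sets $\Xc^u_{\NC}\coloneqq\CFl_c\cap\Xc^u$ for $u\in\NC(W,c)$ form an affine paving
of $\CFl_c$, and there are $T$-equivariant isomorphisms
\[
\Xc^u_{\NC}\cong\bigoplus_{\beta\in I(u)}\CC_\beta
=\bigoplus_{\alpha\in\Clust^+(u)}\CC_{-u\alpha}.
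\]
\end{maintheorem}

In this article we derive both theorems from standard facts about $W$ and $G/B$ and
from Carter's lemma on reflection length. To see the idea, suppose that $u$ lies in no
proper standard parabolic subgroup, and write $c=vu$. The Bruhat graph contains two
directed paths
\[
\id\to\cdots\to u\leftarrow\cdots\leftarrow c
\]
whose labels together list $I(u)$. The labels on the left lie in the moved space of $u$,
and those on the right lie in the moved space of $v$. These spaces are complementary, so
some $w\in W$ keeps the former labels positive and makes the latter negative.
Multiplying by $w$ turns the second path around:
\[
w\to\cdots\to wu\to\cdots\to wc.
\]
Since $\ell(wc)-\ell(w)\le\ell(c)$, and $c$ is not a product of fewer than $\ell(c)$
reflections, this path has exactly $\ell(c)$ edges and each raises the length by one.
From this we deduce that the cell of $u$ is a coordinate subspace of $\Xc^u$ with
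closure $w^{-1}X_w^{wc}$.

\subsection{Earlier work}
For $\mathrm{GL}_{n+1}$ and $c=s_n\cdots s_1$, the variety $\CFl_c$ was first studied in
\cite{BGNST}. The general proof in \cite{BGST} has two halves. First $\PV$ is confined
to a union of affine spaces, using the bijection of \cite{BJV19}, the fact that clusters
form a fan \cite{FZ03,Re07}, and a computation with Chevalley relations in a highest
weight module. Then a count shows that the top-dimensional affine spaces all occur. The
count needs EL-labelings of Bruhat intervals \cite{Dy93} and of $\NC(W,c)$ \cite{ABW07},
and the equality of the M\"obius number of $\NC(W,c)$, up to sign, with the number of
fully supported noncrossing partitions \cite{Cha04}. Smaller cells are treated in Levi
subgroups. Here Proposition~\ref{prop:key} replaces the cluster theory, the count and
the passage to Levi subgroups, and a torus limit replaces the computation.

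We keep from \cite{BGST} the plan of bounding each cell and then filling it with a
Richardson variety of the same dimension. The use of extreme rays, and the choice of $w$
by prescribing signs of roots, also come from \cite[\S9.1, \S7]{BGST}. The easy
Lemma~\ref{lem:interval} appears there and in work of Defant--Sherman-Bennett--Williams
\cite{DSBW}, and we reprove it. The splitting of $I(u)$ according to $u$ and its Kreweras
complement, the size of $I(u)$, and the observation in Step~1 of
Proposition~\ref{prop:key} go back to \cite[\S3, \S8]{BJV19}; these too are reproved.
Finally, the signs that we impose on $w$ are those in the description of $c$-vectors by
Speyer--Thomas \cite{ST13}. What we add is the reversal of the path, and the use of its
length to control the cone spanned by $I(u)$.

\subsection{Paper structure}
Sections~\ref{sec:comb} and~\ref{sec:geom} collect preliminaries. We construct the path
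in Section~\ref{sec:path} and prove Theorems~\ref{thm:A} and~\ref{thm:B} in
Section~\ref{sec:main}. Section~\ref{sec:camb} is a supplement, not needed for these
theorems, in which we recover the Cambrian description of the cell closures
\cite[Theorem C]{BGST}. We do not revisit the cohomological consequences of the paving.

\section{Combinatorial preliminaries}\label{sec:comb}

Our reference for reflection groups is \cite{Hum90}. Let $V$ be the real span of $\Phi$,
let $\Simple$ be the set of simple reflections, with simple roots $\alpha_s$, and let
$n=|\Simple|$. For $J\subseteq\Simple$ we write $W_J$ for the subgroup generated by $J$
and $V_J$ for the span of the corresponding simple roots, so that $W_J$ has root system
$\Phi_J=\Phi\cap V_J$. The \emph{support} of $y\in W$ is the smallest $J$ with
$y\in W_J$. The nonnegative span of a set $\Sigma\subset V$ is $\Cone(\Sigma)$.

\subsection{The Bruhat graph}
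Put $\Inv(y)\coloneqq\Phi^+\cap y\Phi^-$. Recall that $\ell(s_\beta y)>\ell(y)$ exactly
when the roots $\beta$ and $y^{-1}\beta$ have the same sign. As
$ws_\beta y=s_{w\beta}wy$, it follows that
\begin{equation}\label{eq:sign}
\ell(ws_\beta y)>\ell(wy)\iff\text{$w\beta$ and $y^{-1}\beta$ have the same sign.}
\end{equation}
The \emph{Bruhat graph} has an edge $y\to s_\beta y$ with label $\beta$ whenever $\beta$
and $y^{-1}\beta$ are positive, and $y\le_Bz$ means that there is a directed path from
$y$ to $z$. By \eqref{eq:sign}, left multiplication by $w$ preserves the direction of an
edge labeled $\beta$ if $w\beta>0$, and reverses it if $w\beta<0$.

The length $\ell(wy)$ counts the roots in
$y\Phi^+=(\Phi^+\setminus\Inv(y))\sqcup-\Inv(y)$ that $w$ sends to $\Phi^-$. Hence
\begin{equation}\label{eq:length}
\ell(wy)-\ell(w)=\sum_{\gamma\in\Inv(y)}\sgn(w\gamma).
\end{equation}

\begin{fact}\label{fact:path}
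Let $\Psi$ be the intersection of $\Phi$ with a subspace, and let $z$ be a product of
reflections in roots of $\Psi$. If $m\in W$ has no inversion in $\Psi$, then there is a
directed path from $m$ to $zm$ whose labels list $\Inv(zm)\cap\Psi$ without repetition.
\end{fact}
\begin{proof}
The set $\Psi$ is a root system with positive system $\Psi\cap\Phi^+$. For $m=\id$, take
the prefixes of a reduced word for $z$ in the simple reflections of $\Psi$. In general
$m^{-1}$ preserves the sign of every root of $\Psi$, so right multiplication by $m$
changes neither the directions of these edges nor the inversions lying in $\Psi$.
\end{proof}

\subsection{Absolute order and moved spaces}
Let $\lT(y)$ be the least number of reflections with product $y$; it is invariant under
conjugation. Write $u\leT y$ if $\lT(u)+\lT(yu^{-1})=\lT(y)$, so that
$\NC(W,c)=\{u\mid u\leT c\}$. We set
\[
\Mov(y)\coloneqq(1-y)V,\qquad\Phi_y\coloneqq\Phi\cap\Mov(y),\qquad
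\Phi_y^+\coloneqq\Phi_y\cap\Phi^+.
\]

\begin{fact}[{Carter's lemma; \cite[\S2]{Ca72}, \cite[\S1.2]{Be03}}]\label{fact:carter}
We have $\lT(y)=\dim\Mov(y)$. For a root $\beta$, the number
$\lT(s_\beta y)=\lT(ys_\beta)$ is $\lT(y)-1$ if $\beta\in\Phi_y$, and $\lT(y)+1$
otherwise.
\end{fact}

The roots in any reflection factorization of $y$ span a space containing $\Mov(y)$.
For a shortest factorization the two spaces agree, by dimension. Thus $y$ is a product of
reflections in roots of $\Phi_y$. For the same reason, if $u\leT y$ and $v=yu^{-1}$ then
\begin{equation}\label{eq:sum}
\Mov(y)=\Mov(u)\oplus\Mov(v).
\end{equation}
In this situation $s_\beta u\leT y$ means that
$\lT(s_\beta u)+\lT(vs_\beta)=\lT(u)+\lT(v)$. Since $\Phi_u$ and $\Phi_v$ are disjoint,
Fact~\ref{fact:carter} gives
\begin{equation}\label{eq:neighbor}
s_\beta u\leT y\iff\beta\in\Phi_u\sqcup\Phi_v.
\end{equation}

\subsection{Subproducts of $c$}
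Let $c_J$ be the product of the elements of $J\subseteq\Simple$ in the order in which
they occur in $c$.

\begin{lem}\label{lem:sub}
We have $\ell(c_J)=\lT(c_J)=|J|$ and $\Mov(c_J)=V_J$. Moreover:
\begin{enumerate}
\item if $y\in W_J$, then $yc_J\le_Byc$ and $\lT(cy^{-1})=\lT(c_Jy^{-1})+n-|J|$;
\item $y\leT c_J$ if and only if $y\in\NC(W,c)\cap W_J$.
\end{enumerate}
\end{lem}
\begin{proof}
For $s\notin J$ we have $c_{J\cup\{s\}}=s_\beta c_J$ with $\beta\in W_J\alpha_s$. Every
root in $W_J\alpha_s$ lies in $\alpha_s+V_J$, so it is positive and outside $V_J$. For
$y\in W_J$, \eqref{eq:sign} and Fact~\ref{fact:carter} therefore give
\[
yc_J<_Byc_{J\cup\{s\}}\qquad\text{and}\qquad\lT(c_{J\cup\{s\}}y^{-1})=\lT(c_Jy^{-1})+1.
\]
Iterating proves (1) and, starting from $J=\varnothing$, the first sentence. These give
(2) for $y\in W_J$. Finally, $y\leT c_J$ forces $\Phi_y\subseteq\Phi_J$ by
\eqref{eq:sum}, and so $y\in W_J$.
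\end{proof}

\begin{lem}\label{lem:interval}
If $w\le_Bwy\le_Bwc_J$, then $y\leT c_J$ and $\ell(wy)-\ell(w)=\lT(y)$.
\end{lem}
\begin{proof}
Each edge of a directed path multiplies by one reflection and raises the length, so
\[
|J|=\lT(c_J)\le\lT(y)+\lT(c_Jy^{-1})
\le\bigl(\ell(wy)-\ell(w)\bigr)+\bigl(\ell(wc_J)-\ell(wy)\bigr)\le|J|.
\]
The middle inequality holds term by term, and equality holds throughout.
\end{proof}

\section{Geometric preliminaries}\label{sec:geom}

Fix a regular dominant character $\lambda$, and a highest weight vector $v_\lambda$ in
the corresponding simple $G$-module. The \emph{Pl\"ucker coordinate} $\Pl_y(gB)$ is the
coordinate of $gv_\lambda$ in the one-dimensional weight space of weight $y\lambda$. Let
$e_\beta\colon\CC\to G$ parametrize the root subgroup of $\beta$, and let
$\Omega_y\coloneqq yB^-B/B$, an open neighborhood of $yB$.

\begin{fact}[{see \cite[Chapter 8]{Sp98} and, for (4), \cite{Ri92}}]\label{fact:geom}
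\leavevmode
\begin{enumerate}
\item For any ordering of $y\Phi^-$, the map $(a_\beta)\mapsto\prod e_\beta(a_\beta)\,yB$
is a $T$-equivariant isomorphism $\bigoplus_{\beta\in y\Phi^-}\CC_\beta\to\Omega_y$. It
identifies $\Xc^y$ with the coordinate subspace indexed by $\Inv(y)$.
\item For $\beta\in y\Phi^-$, the closure of the axis $e_\beta(\CC)yB$ contains
$s_\beta yB$.
\item We have $\Omega_y=\{\Pl_y\ne0\}$.
\item For $y\le_Bz$, the variety $X_y^z$ is irreducible of dimension $\ell(z)-\ell(y)$,
and its $T$-fixed points are indexed by the Bruhat interval $[y,z]$.
\end{enumerate}
\end{fact}

For (3), translate to $y=\id$ and note that vectors in $B^-zv_\lambda$ have a nonzero
component of weight $\lambda$ exactly when $z=\id$. We fix an arbitrary ordering in (1),
and for $x\in\Omega_y$ we let $\supp(x)\subseteq y\Phi^-$ index its nonzero coordinates.

\begin{lem}\label{lem:limit}
Let $Y\subseteq G/B$ be closed and $T$-stable, and let $x\in Y\cap\Omega_y$. Then
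$yB\in Y$, and
\[
\supp(x)\subseteq\Cone\{\beta\in\supp(x)\mid s_\beta yB\in Y\}.
\]
\end{lem}
\begin{proof}
The cone $\Cone(\supp(x))$ is rational, and it is pointed because
$\supp(x)\subseteq y\Phi^-$. Given a face $F$, choose a cocharacter $\eta$ that pairs to
zero with $F$ and positively with the rest of the cone. Then $\lim_{t\to0}\eta(t)x\in Y$
is obtained from $x$ by setting the coordinates outside $F$ to zero. For $F=\{0\}$ this
point is $yB$. If $F$ is an extreme ray, it contains a single root $\beta\in\supp(x)$,
and the limit is a nonzero point of the $\beta$-axis. Then $Y$ contains the closure of
this axis, and hence $s_\beta yB$. The claim follows, as a pointed cone is spanned by
its extreme rays.
\end{proof}

\section{Bruhat paths via noncrossing inversions}\label{sec:path}

In this section we fix $u\in\NC(W,c)$, let $J$ be its support, and put
$v\coloneqq c_Ju^{-1}$. By Lemma~\ref{lem:sub} we have $u\leT c_J$, so
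$V_J=\Mov(u)\oplus\Mov(v)$. Since $\Inv(u)\subseteq\Phi_J$, Lemma~\ref{lem:sub}(2) and
\eqref{eq:neighbor} show that
\begin{equation}\label{eq:I}
I(u)=(\Inv(u)\cap\Phi_u)\sqcup(\Inv(u)\cap\Phi_v).
\end{equation}

\begin{defn}
An element $w\in W$ is \emph{adapted to $u$} if $w\Phi_u^+\subseteq\Phi^+$ and
$w\Phi_v^+\subseteq\Phi^-$.
\end{defn}

Adapted elements exist, even in $W_J$. Indeed, let $K$ be the open cone of linear
functionals on $V_J$ that are positive on $\Phi_u^+$ and negative on $\Phi_v^+$. Write
$\hgt$ for the functional equal to $1$ on each simple root. For every $t>0$, the cone $K$
contains the functional $f_t$ given by
\[
f_t=\hgt\ \text{ on }\Mov(u),\qquad f_t=-t\cdot\hgt\ \text{ on }\Mov(v).
\]
Being open and nonempty, $K$ contains functionals that are \emph{generic}, meaning
nonzero on every root of $\Phi_J$. A generic $f\in K$ determines $w_f\in W_J$ with
$\sgn(w_f\gamma)=\sgn f(\gamma)$ for all $\gamma\in\Phi_J$, and $w_f$ is adapted to $u$.

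\begin{prop}\label{prop:key}
Let $w$ be adapted to $u$.
\begin{enumerate}
\item We have $w\le_Bwu\le_Bwc_J$, and $I(u)$ is a basis of $V_J$.
\item The only roots in $\Cone(I(u))$ are the elements of $I(u)$.
\item If $\beta\in u\Phi^-$ and $w\le_Bws_\beta u\le_Bwc_J$, then $\beta$ is positive.
\end{enumerate}
\end{prop}

\begin{eg}
Take $W=S_4$, $c=s_3s_2s_1=4123$ and $u=4321=(1\,4)(2\,3)$, so that $v=(1\,3)$. The two
paths constructed below are
\[
1234\xrightarrow{\epsilon_2-\epsilon_3}1324\xrightarrow{\epsilon_1-\epsilon_4}4321
\xleftarrow{\epsilon_1-\epsilon_3}4123,
\]
and their three labels form $I(u)$. An adapted $w$ satisfies $w(2)<w(3)<w(1)<w(4)$, so
$w=3124$. Multiplying by $w$ gives $3124\to3214\to4213\to4312$, with lengths $2,3,4,5$.
\end{eg}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\textbf{Step 1: the path.}
We claim that $c_J$ has no inversion in $\Phi_v$. If $\beta$ were one, then
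$s_\beta c_J=c_{J'}$ for a set $J'$ obtained by deleting one element of $J$, and
$\lT(c_{J'}u^{-1})=\lT(s_\beta v)=\lT(v)-1$. This gives $u\leT c_{J'}$ and so
$u\in W_{J'}$, contrary to the choice of $J$.

Now apply Fact~\ref{fact:path} with $(\Psi,z,m)=(\Phi_u,u,\id)$ and with
$(\Psi,z,m)=(\Phi_v,v^{-1},c_J)$. We obtain a path from $\id$ to $u$ with labels in
$\Phi_u^+$ and a path from $c_J$ to $u$ with labels in $\Phi_v^+$. By \eqref{eq:I}, their
labels together list $I(u)$. Left multiplication by $w$ preserves the direction of the
first path and reverses the second. The result is a directed path from $w$ through $wu$
to $wc_J$ with $|I(u)|$ edges, so
\[
|I(u)|\le\ell(wc_J)-\ell(w)\le|J|.
\]
On the other hand, $c_J$ is a product of the reflections in the roots of $I(u)$, so
$I(u)$ spans $\Mov(c_J)=V_J$. This proves (1).

\smallskip\noindent\textbf{Step 2: varying $w$.}
Part (1) applies to $w_f$ for each generic $f\in K$. By \eqref{eq:length} and
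Lemma~\ref{lem:interval},
\begin{equation}\label{eq:constant}
\sum_{\gamma\in\Inv(u)}\sgn f(\gamma)=\ell(w_fu)-\ell(w_f)=\lT(u),
\end{equation}
which does not depend on $f$. Let $\delta$ be a root in $\Cone(I(u))$. Then
$\delta\in\Inv(u)$, and $\delta=\delta_u+\delta_v$ with $\delta_u\in\Cone(\Phi_u^+)$ and
$\delta_v\in\Cone(\Phi_v^+)$. Suppose that both summands are nonzero. Then
$f_t(\delta)=0$ for $t=\hgt(\delta_u)/\hgt(\delta_v)$. As $K$ is open, it contains a
functional that vanishes on $\delta$ and on no other positive root of $\Phi_J$.
Perturbing this functional to either side gives two generic elements of $K$ for which
the sums in \eqref{eq:constant} differ by $2$, a contradiction. So
$\delta\in\Phi_u\cup\Phi_v$, and (2) follows from \eqref{eq:I}.

\smallskip\noindent\textbf{Step 3: the neighbors of $u$.}
Let $\beta$ be as in (3). By Lemma~\ref{lem:interval} we have $s_\beta u\leT c_J$, so
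$\beta\in\Phi_u\sqcup\Phi_v$ by \eqref{eq:neighbor}. The same lemma gives
\[
\ell(ws_\beta u)-\ell(wu)=\lT(s_\beta u)-\lT(u)=
\begin{cases}-1&\text{if }\beta\in\Phi_u,\\+1&\text{if }\beta\in\Phi_v.\end{cases}
\]
Since $u^{-1}\beta<0$, \eqref{eq:sign} shows that $w\beta>0$ in the first case and
$w\beta<0$ in the second. As $w$ preserves signs on $\Phi_u$ and reverses them on
$\Phi_v$, we get $\beta>0$ in both cases.
\end{proof}

\section{Pl\"ucker vanishing and the affine paving}\label{sec:main}

For $u\in\NC(W,c)$, consider the coordinate subspace
\[
A_u\coloneqq\{x\in\Omega_u\mid\supp(x)\subseteq I(u)\}
=\prod_{\beta\in I(u)}e_\beta(\CC)\,uB\subseteq\Xc^u.
\]
It is $T$-equivariantly isomorphic to $\bigoplus_{\beta\in I(u)}\CC_\beta$, so
Theorems~\ref{thm:A} and~\ref{thm:B} are contained in the following statement.

\begin{thm}\label{thm:main}
We have
\[
\CFl_c=\PV=\bigsqcup_{u\in\NC(W,c)}A_u,
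\]
and in particular $\Xc^u_{\NC}=A_u$. If $u_1,u_2,\ldots$ is a linear extension of the
Bruhat order on $\NC(W,c)$, then each $A_{u_1}\sqcup\cdots\sqcup A_{u_i}$ is closed.
If $u$ has support $J$, then $\overline{A_u}=w^{-1}X_w^{wc_J}$ for every $w$ adapted to
$u$.
\end{thm}

\begin{proof}
By Fact~\ref{fact:geom}(3), $\PV$ is the complement of the charts $\Omega_y$ with
$y\notin\NC(W,c)$. It is closed and $T$-stable, and it misses $\Xc^y$ for all such $y$.
Whenever $w\le_Bwc_J$, the fixed points of $w^{-1}X_w^{wc_J}$ lie in $\NC(W,c)$ by
Lemmas~\ref{lem:interval} and~\ref{lem:sub}(2). The first assertion of
Lemma~\ref{lem:limit} then gives
\begin{equation}\label{eq:easy}
w^{-1}X_w^{wc_J}\subseteq\PV,\qquad\text{and in particular}\qquad\CFl_c\subseteq\PV.
\end{equation}
Now fix $u\in\NC(W,c)$, with support $J$.

\smallskip\noindent\textbf{Step 1: bounding the cell.}
Let $x\in\PV\cap\Xc^u$. Then $\supp(x)\subseteq\Inv(u)$, so every $\beta\in\supp(x)$ with
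$s_\beta uB\in\PV$ belongs to $I(u)$. Lemma~\ref{lem:limit} gives
$\supp(x)\subseteq\Cone(I(u))$, and Proposition~\ref{prop:key}(2) gives
$\supp(x)\subseteq I(u)$. Thus $\PV\cap\Xc^u\subseteq A_u$.

\smallskip\noindent\textbf{Step 2: filling the cell.}
Let $w$ be adapted to $u$ and put $R\coloneqq w^{-1}X_w^{wc_J}$. By
Proposition~\ref{prop:key}(1), Lemma~\ref{lem:interval} and Fact~\ref{fact:geom}(4), the
variety $R$ contains $uB$ and is irreducible of dimension $|J|=\dim A_u$. If
$x\in R\cap\Omega_u$, then Lemma~\ref{lem:limit} and Proposition~\ref{prop:key}(3) show
that $\supp(x)$ consists of positive roots, so $x\in\Xc^u$. By \eqref{eq:easy} and
Step~1,
\[
R\cap\Omega_u\subseteq\PV\cap\Xc^u\subseteq A_u.
\]
The left side is closed in $\Omega_u$. It is also open and nonempty in $R$, so it has the
same dimension as the affine space $A_u$. Hence $R\cap\Omega_u=A_u$ and
$R=\overline{A_u}$.

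\smallskip\noindent\textbf{Step 3: assembling the cells.}
Choose the adapted element $w$ in $W_J$. Then $w\le_Bwc_J\le_Bwc$ by
Lemma~\ref{lem:sub}(1), so $A_u\subseteq R\subseteq w^{-1}X_w^{wc}\subseteq\CFl_c$.
Letting $u$ vary, we obtain
\[
\CFl_c\subseteq\PV=\bigsqcup_{u\in\NC(W,c)}(\PV\cap\Xc^u)
\subseteq\bigsqcup_{u\in\NC(W,c)}A_u\subseteq\CFl_c.
\]
Finally, $A_{u_1}\sqcup\cdots\sqcup A_{u_i}$ is the intersection of $\CFl_c$ with the
closed set $\bigcup_{k\le i}\overline{\Xc^{u_k}}$.
\end{proof}

\begin{cor}
Each $\overline{A_u}$ is a $T$-orbit closure. The distinct varieties $w^{-1}X_w^{wc}$
are exactly the $\overline{A_u}$ for which $u$ has support $\Simple$.
\end{cor}
\begin{proof}
The weights $I(u)$ are linearly independent, so $A_u$ has a dense $T$-orbit. Each
$w^{-1}X_w^{wc}$ is irreducible of dimension $n$, so it is the closure of a cell of the
maximal dimension $n$. The converse is part of Theorem~\ref{thm:main}.
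\end{proof}

\section{Adapted elements and Cambrian classes}\label{sec:camb}

Theorem~\ref{thm:main} identifies the cell closures through adapted elements. We now
translate this into Reading's $c$-sortable combinatorics, which gives a short route to a
result proved in \cite[\S\S13--15]{BGST}. Let $w_\circ$ be the longest element,
$\pi_\downarrow$ the projection of $W$ onto the $c$-sortable elements, and $\nc_c$ the
bijection from $c$-sortable elements to $\NC(W,c)$; see \cite{Re07,RS11}.

\begin{thm}[{\cite[Theorem C]{BGST}}]\label{thm:C}
Let $w\in W$, and let $J$ be the support of $u=\nc_c(\pi_\downarrow(w^{-1}w_\circ))$.
Then $\ell(wc_J)=\ell(w)+|J|$, and the closure of $\Xc^u_{\NC}$ is $w^{-1}X_w^{wc_J}$.
\end{thm}

No other subproduct can replace $c_J$ here, since by Lemma~\ref{lem:interval} it is the
largest fixed point in absolute order. We need the following facts about the set
$C_c(x)$ of $n$ roots that Reading--Speyer attach to a $c$-sortable element $x$.

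\begin{fact}\label{fact:RS}\leavevmode
\begin{enumerate}
\item \cite[\S5]{RS11} Let $s$ be the first letter of $c$. If $\ell(sx)>\ell(x)$, then
$x$ is an $sc$-sortable element of $W_{\Simple\setminus\{s\}}$ and
$C_c(x)=C_{sc}(x)\cup\{\alpha_s\}$. Otherwise $sx$ is $scs$-sortable and
$C_c(x)=sC_{scs}(sx)$.
\item \cite[Theorem 6.3]{RS11} We have $\pi_\downarrow(z)=x$ if and only if
$C_c(x)\subseteq z\Phi^+$.
\item \cite[Proposition 5.2]{RS11}, \cite[\S6]{Re07} The negative roots in $C_c(x)$ are
those of the cover reflections of $x$, and $\nc_c(x)$ is the unique noncrossing
partition whose moved space they span.
\end{enumerate}
\end{fact}

Write $\Delta_y$ for the simple system of $\Phi_y^+$. The next lemma is a form of the
description of $c$-vectors in \cite{ST13}, and we include a direct proof.

\begin{lem}\label{lem:C}
If $x$ is $c$-sortable and $u=\nc_c(x)$, then $C_c(x)=\Delta_{cu^{-1}}\sqcup-\Delta_u$.
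\end{lem}
\begin{proof}
It suffices to find a factorization $c=qu$ with $C_c(x)=\Delta_q\sqcup-\Delta_u$. Indeed,
then $\lT(q)+\lT(u)=n$, and $u=\nc_c(x)$ by Fact~\ref{fact:RS}(3). We use induction on
the rank and on $\ell(x)$, the case of rank zero being trivial. Let $s$ be the first
letter of $c$, and put $\alpha=\alpha_s$ and $W'=W_{\Simple\setminus\{s\}}$. We have
\begin{equation}\label{eq:simples}
\Delta_{sys}=s\Delta_y\ \text{ if }\alpha\notin\Phi_y,
\qquad\qquad
\Delta_{sy}=\Delta_{ys}=\Delta_y\sqcup\{\alpha\}\ \text{ if }y\in W'.
\end{equation}
The first identity holds because $s$ permutes $\Phi^+\setminus\{\alpha\}$. For the
second, note that $\Mov(sy)=\Mov(ys)=\Mov(y)\oplus\mathbb R\alpha$. Comparing
coefficients of $\alpha$ shows that no root of $\Delta_y$ is a sum of two roots of
$\Phi_{sy}^+$. The same holds for the simple root $\alpha$, and the two sides have equal
size.

If $\ell(sx)>\ell(x)$, let $sc=q'u'$ be the factorization for $C_{sc}(x)$ and take
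$(q,u)=(sq',u')$. Otherwise let $scs=q'u'$ be the factorization for $C_{scs}(sx)$. By
Fact~\ref{fact:RS}(2) this set lies in $sx\Phi^+$, so it omits $-\alpha$, and hence
$\alpha\notin\Phi_{u'}$. If also $\alpha\notin\Phi_{q'}$, take $(q,u)=(sq's,su's)$. Both
of these choices work by \eqref{eq:simples}.

There remains the case $\alpha\in\Phi_{q'}$. Here the factors of $sc=(q's)(su's)$ have
absolute lengths summing to $n-1$, so both lie in $W'$ by \eqref{eq:sum}. Take
$(q,u)=(sq',u's)$. Then \eqref{eq:simples} gives
$\Delta_q=s(\Delta_{q'}\setminus\{\alpha\})$ and $\Delta_u=s\Delta_{u'}\sqcup\{\alpha\}$,
so $\Delta_q\sqcup-\Delta_u=sC_{scs}(sx)$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $q=cu^{-1}$ and $v=c_Ju^{-1}$. By Lemma~\ref{lem:C} and Fact~\ref{fact:RS}(2), the set
$\Delta_q\sqcup-\Delta_u$ lies in $w^{-1}w_\circ\Phi^+=w^{-1}\Phi^-$. Hence
$w\Phi_u^+\subseteq\Phi^+$ and $w\Phi_q^+\subseteq\Phi^-$. For $\beta\in\Phi_v$,
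Lemma~\ref{lem:sub}(1) gives $\lT(qs_\beta)-\lT(q)=\lT(vs_\beta)-\lT(v)=-1$, so
$\Phi_v\subseteq\Phi_q$. Thus $w$ is adapted to $u$. We conclude by
Proposition~\ref{prop:key}(1), Lemma~\ref{lem:interval} and Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW07} C.~A. Athanasiadis, T.~Brady, and C.~Watt, \emph{Shellability of
noncrossing partition lattices}, Proc. Amer. Math. Soc. \textbf{135} (2007), 939--949.

\bibitem{BGNST} N.~Bergeron, L.~Gagnon, P.~Nadeau, H.~Spink, and V.~Tewari, \emph{The
quasisymmetric flag variety: a toric complex on noncrossing partitions},
arXiv:2508.12171.

\bibitem{BGST} N.~Bergeron, L.~Gagnon, H.~Spink, and V.~Tewari, \emph{The Coxeter flag
variety}, arXiv:2601.23111.

\bibitem{Be03} D.~Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{36} (2003), 647--683.

\bibitem{BJV19} P.~Biane and M.~Josuat-Verg\`es, \emph{Noncrossing partitions, Bruhat
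order and the cluster complex}, Ann. Inst. Fourier \textbf{69} (2019), 2241--2289.

\bibitem{Ca72} R.~W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math.
\textbf{25} (1972), 1--59.

\bibitem{Cha04} F.~Chapoton, \emph{Enumerative properties of generalized associahedra},
S\'em. Lothar. Combin. \textbf{51} (2004), Art. B51b.

\bibitem{DSBW} C.~Defant, M.~Sherman-Bennett, and N.~Williams, \emph{Permutahedron
triangulations via total linear stability and the dual braid group}, arXiv:2509.11497.

\bibitem{Dy93} M.~J. Dyer, \emph{Hecke algebras and shellings of Bruhat intervals},
Compositio Math. \textbf{89} (1993), 91--115.

\bibitem{FZ03} S.~Fomin and A.~Zelevinsky, \emph{$Y$-systems and generalized
associahedra}, Ann. of Math. \textbf{158} (2003), 977--1018.

\bibitem{Hum90} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge
University Press, 1990.

\bibitem{Re07} N.~Reading, \emph{Clusters, Coxeter-sortable elements and noncrossing
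partitions}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5931--5958.

\bibitem{RS11} N.~Reading and D.~E. Speyer, \emph{Sortable elements in infinite Coxeter
groups}, Trans. Amer. Math. Soc. \textbf{363} (2011), 699--761.

\bibitem{Ri92} R.~W. Richardson, \emph{Intersections of double cosets in algebraic
groups}, Indag. Math. (N.S.) \textbf{3} (1992), 69--77.

\bibitem{ST13} D.~Speyer and H.~Thomas, \emph{Acyclic cluster algebras revisited}, in
Algebras, quivers and representations, Abel Symp. 8, Springer, 2013, 275--298.

\bibitem{Sp98} T.~A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser,
1998.

\end{thebibliography}

\end{document}
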